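\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\op}[1]{\lVert#1\rVert_{op}}
\newcommand{\fn}[1]{\lVert#1\rVert_F}
\newcommand{\nm}[1]{\lVert#1\rVert_2}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tri}{tri}

\begin{document}

\title{Spectral Shrinkage for Contaminated Data Streams:\\
Robust Mean Estimation with Nearly Linear\\ Memory and Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the mean of a $d$-dimensional distribution from a stream that is read once and in which a fraction $\eps$ of the observations is corrupted. Existing methods with nearly linear memory need about $d^2$ observations, and they require the outliers to be independent and identically distributed. Diakonikolas, Kane, Pensia and Pittas (2022) asked whether either restriction can be lifted. We answer both questions by shrinking each arriving observation in norms learned from its predecessors, and then averaging. With $\wt O(d)$ memory and nearly linear time, the estimator attains the optimal error $O(\sqrt\eps)$ under bounded covariance from $\wt O(d/\eps)$ observations, even when the outliers are chosen after inspection of the whole sample. For isotropic sub-Gaussian data with random contamination, it attains the optimal error $O(\eps\sqrt{\log(1/\eps)})$ from $\wt O(d/\eps^2)$ observations. If the adversary also chooses the order of the stream, the error is $\sqrt\eps$ times a polylogarithmic factor. We prove that a factor $\sqrt{\log d/\log\log d}$ is then unavoidable, even with $d^{1.99}$ bits.
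\end{abstract}

\textbf{Keywords:} Robust Statistics, Shrinkage, Data Streams, Adversarial Contamination, Memory Lower Bounds, High-Dimensional Statistics.

\section{Introduction}

Data sets that are too large to store are also too large to inspect. Sensor readings, web logs and gradients sent by remote machines are read once and discarded, and some of them are wrong, by accident or by design. The basic task in this setting is to estimate a mean $\mu\in\RR^d$ from $n$ observations, a fraction $\eps$ of which are corrupted. The sample mean needs one pass and $d$ registers, but one outlier ruins it. Coordinatewise and geometric medians tolerate outliers, but their error can be of order $\eps\sqrt d$.

The problem is well understood when the sample can be stored. \citet{DKK16} and \citet{LRV16} gave the first polynomial-time estimators whose error does not grow polynomially with $d$. \citet{CDG19}, \citet{DHL19} and \citet{DL22} brought the running time down to nearly linear. Under bounded covariance, the best possible error is of order $\sqrt\eps$ and requires about $d/\eps$ observations. For isotropic sub-Gaussian distributions, it is of order $\eps\sqrt{\log(1/\eps)}$ and requires about $d/\eps^2$ observations. See \citet{DK23}.

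Much less is known for streams. \citet{TPBR22} and \citet{DNP24} analyzed clipped stochastic gradient descent for heavy-tailed but uncontaminated data, and \citet{WWD26} studied the number of working bits needed to compute a mean. \citet{DKPP22} constructed the first efficient outlier-robust estimator with one pass and $\wt O(d)$ memory. Their technique was later carried over to principal components and to Huber's model \citep{DKPP23a,DKPP23b}. It attains the two optimal errors above, but from $\wt O(d^2/\eps)$ and $\wt O(d^2/\eps^2)$ observations. It also learns a filter on one part of the stream and applies it to the next, so the outliers must be i.i.d. \citet{DKPP22} left two questions open. Is the additional factor $d$ in the sample size a necessary price of small memory? And is one pass with nearly linear memory possible at all against an adversary who chooses the outliers freely and controls the order of the stream? To our knowledge, neither has been answered.

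In this paper we answer both, with an estimator that uses the shrinkage operation of \citet{FWZ16}. They replace an observation $x$ by $x\,(1\wedge\tau/\lVert x\rVert)$ and apply a standard procedure to the result. The norm is chosen so that the shrunk second moment matrix is controlled in operator norm while few observations are altered. The operation suits streams, since it treats one observation at a time. However, the $\ell_2$ and $\ell_4$ norms that serve against heavy tails cannot detect outliers of ordinary size that share a direction. Our norms depend on the preceding observations. The table compares the resulting guarantees with earlier ones. Sample sizes and memory are given up to logarithmic factors, and the contamination models are defined in Section 2.2.

\begin{center}\small
\begin{tabular}{llllll}
\hline
 & Distribution & Contamination & Error & Sample size & Memory\\ \hline
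Earlier & bounded covariance & random & $\sqrt\eps$ & $d^2/\eps$ & $d$\\
Earlier & sub-Gaussian & random & $\eps\sqrt{\log(1/\eps)}$ & $d^2/\eps^2$ & $d$\\ \hline
Theorem \ref{thm:cov} & bounded covariance & adaptive & $\sqrt\eps$ & $d/\eps$ & $d$\\
Theorem \ref{thm:sg}(a) & sub-Gaussian & random & $\eps\sqrt{\log(1/\eps)}$ & $d/\eps^2$ & $d$\\
Theorem \ref{thm:sg}(b) & sub-Gaussian & adaptive & $\eps\sqrt{\log(1/\eps)}$ & $d/\eps^4$ & $d/\eps^4$\\
Theorem \ref{thm:ord}(a) & bounded covariance & reordered & $\wt O(\sqrt\eps)$ & $d/\eps$ & $d$\\ \hline
\end{tabular}
\end{center}

Small memory thus costs only logarithmic factors in the sample size. Control of the order costs a logarithmic factor in the error, and Theorem \ref{thm:ord}(b) shows that such a factor cannot be avoided.

The main step is a rule that we call spectral shrinkage. Given any sequence of vectors, it forces the second moment matrix below a prescribed level, up to a polylogarithmic factor. It alters at most twice as many vectors as would have to be deleted offline. The usual way to find the offending vectors is the power method, which needs many passes. In one pass we can multiply only by the lower triangular part of the Gram matrix. We show, by Markov's inequality for polynomials, that products of these triangular parts still reveal a large eigenvalue, even when the data are reweighted between factors.

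Several ingredients come from elsewhere. Scoring observations by sketched matrix multiplicative weights is due to \citet{DHL19}, and storing filters as sketches to \citet{DKPP22}. Our matrix products are of the type introduced by \citet{Oja82}, which \citet{PX24} analyzed for adversarial streams. The use of complex step sizes in Lemma \ref{lem:poly}(b) is suggested by the multivariate Golden--Thompson inequality of \citet{SBT17}. Reserving a fresh sketch for each stage is the sketch switching of \citet{BJWY22}, and comparing the means of overlapping samples is the resilience argument of \citet{SCV18}. The lower bound passes between entropy and transportation distance, as in \citet{PW16}. See \citet{GHPS26} for other memory lower bounds for planted structures.

Section 2 describes the models and the estimator. Section 3 states a theorem for arbitrary sequences and specializes it to each model. Section 4 treats spectral shrinkage on its own, and Section 5 explains how everything is computed in one pass. Appendix A contains the proofs.

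\section{Models and methodology}

\subsection{Notation}

We write $\nm\cdot$, $\op\cdot$ and $\fn\cdot$ for the Euclidean, operator and Frobenius norms, $\inn{A,B}=\Tr(A^TB)$, and $e_t$ for the $t$th coordinate vector. The letter $C$ denotes absolute constants that may change from line to line, and $\eps_0$ is a small absolute constant. Given $n\ge2$ and a failure probability $\delta\le1/2$, put
\[
\ell=\lceil C_0\log(nd/\delta)\rceil,\qquad L=50\ell,\qquad p=(36\ell^3)^2,\qquad \Gamma=32p,\qquad J_0=(\ell\Gamma)^2,
\]
where $C_0$ is a sufficiently large absolute constant. The notation $\wt O$ hides powers of $\ell$. To \emph{shrink} $y$ in a seminorm $N$ at threshold $\tau$ is to replace it by $y\,(1\wedge\tau/N(y))$.

For a matrix polynomial $S=\sum_kS^{(k)}z^k$ in a formal variable $z$, let $\fn S^2=\sum_k\fn{S^{(k)}}^2$. Multiplication by $z$ preserves this norm, and $y\mapsto\fn{y^TS}$ is a seminorm. A \emph{sketch} is a matrix $\Omega$ with $L$ columns and independent $N(0,1/L)$ entries. Different sketches are independent. For fixed $S\neq0$, the ratio $\fn{S\Omega}^2/\fn S^2$ is a convex combination of $\chi_L^2/L$ variables. By Jensen's inequality it obeys the same Chernoff bounds, so it lies in $[0.51,1.99]$ with probability at least $1-2e^{-L/11}\ge1-e^{-4\ell}/2$. We call the sketch \emph{accurate} for $S$ if
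\begin{equation}\label{eq:acc}
\tfrac12\fn S^2\le\fn{S\Omega}^2\le2\fn S^2 .
\end{equation}

\subsection{Contaminated Streams}

Let $P$ be a distribution on $\RR^d$ with mean $\mu$. The stream $x_1,\dots,x_n$ is generated in one of three ways.
\begin{itemize}
\item {\bf Random contamination}: the $x_t$ are i.i.d.\ from a distribution within total variation distance $\eps$ of $P$. This is the model of \citet{DKPP22}.
\item {\bf Adaptive contamination}: an adversary inspects an i.i.d.\ sample $X_1,\dots,X_n$ from $P$ and replaces at most $\eps n$ of its members by arbitrary vectors.
\item {\bf Reordered contamination}: the adversary does the same and then permutes the whole sequence at will.
\end{itemize}
The adversary knows the estimator but not its random numbers. The estimator knows $n$ and $\eps$. We call it a \emph{streaming estimator} if it reads the data once, stores at most $d\ell^C$ numbers, and uses at most $d\ell^C$ arithmetic operations per observation. Section 5 discusses the number of bits.

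\subsection{Shrinkage in Data-Driven Norms}

We use two rules. The first controls the second moment matrix of a block of data up to the factor $\Gamma$. The second removes this factor over a succession of blocks.

{\bf Spectral shrinkage.} For a square matrix $A$, let $\tri(A)$ be the matrix obtained by keeping the entries below the diagonal, halving the diagonal and setting the rest to zero. Let $Y$ have rows $y_1^T,\dots,y_m^T$, where $m\le n$, and put $T=\tri(YY^T)$, so that $T+T^T=YY^T$. A \emph{round} with parameter $\Lambda$ starts from $S_0=I_m$ and $w_{0t}=1$. For $j=1,\dots,p$ it sets
\begin{equation}\label{eq:round}
B_j=\frac{D_{j-1}TD_{j-1}}{\ell\Lambda\sqrt p},\qquad S_j=(I+zB_j)S_{j-1},\qquad
w_{jt}=w_{j-1,t}\wedge\frac{2^{\ell/2}}{\fn{e_t^TS_j\Omega_j}},
\end{equation}
where $D_j=\mathrm{diag}(w_{j1},\dots,w_{jm})$ and $\Omega_j$ is a sketch. The round returns the vectors $w_{pt}y_t$. Note that $S_j$ is independent of $\Omega_j$. Since $T$ is lower triangular, $w_{jt}$ does not depend on the vectors after $y_t$.

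\emph{Spectral shrinkage at level $\lambda$} first shrinks every vector in $\nm\cdot$ at threshold $\sqrt\lambda$. It then feeds the vectors through $\ell$ successive rounds, with parameters $\Lambda=2^i\Gamma\lambda$ for $i=\ell,\ell-1,\dots,1$.

{\bf Block shrinkage.} This rule has parameters $(J,\Lambda,\tau,\nu)$ and acts on consecutive blocks $I_1,\dots,I_J$ of vectors $y_t$. Let $W_0=I_d$. Each vector in block $j$ is shrunk at threshold $\tau$ in the seminorm
\[
N_j(y)=\fn{y^TW_{j-1}\Omega_j}\big/\fn{W_{j-1}\Omega_j},
\]
where $\Omega_j$ is a sketch. Writing $\wt y_t$ for the results, we then put
\begin{equation}\label{eq:block}
H_j=\sum_{t\in I_j}\wt y_t\wt y_t^T-\nu I,\qquad W_j=\Bigl(I+\frac{zH_j}{\Lambda\sqrt J}\Bigr)W_{j-1}.
\end{equation}

\subsection{The Estimator}

Shrinkage needs a center and a level, so we try several in parallel. Consider an interval $I$ of $m\ge J_0$ consecutive indices, a budget $q'$ for its number of outliers, and a finite list $\mathcal C$ of centers. Split $I$ into $J_0$ consecutive blocks whose lengths differ by at most one. For each $c\in\mathcal C$ and $\lambda\in\{1,2,4,\dots,2^\ell\}$ we run the following \emph{trial}. Apply spectral shrinkage at level $\lambda$ to the vectors $x_t-c$, separately in each block. Then apply block shrinkage with parameters $(J_0,\Gamma\lambda,\sqrt{J_0\lambda/q'},0)$, and call the results $\wt y_t$. The trial is \emph{accepted} if
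\begin{equation}\label{eq:accept}
\#\{t\in I:\wt y_t\ne x_t-c\}\le6q'\qquad\text{and}\qquad\sum_j\sum_{t\in I_j}N_j(\wt y_t)^2\le5J_0\lambda .
\end{equation}
We select an accepted trial with the smallest $\lambda$ and return the mean of its shrunk data,
\[
\wh\mu_I=c+\frac1m\sum_{t\in I}\wt y_t .
\]
If no trial is accepted, we set $\wh\mu_I=0$.

Now let $q=\lceil\eps n\rceil$ and let $K$ be a large absolute integer. The stream begins with $4\ell$ \emph{pilot intervals}, each of length $m_0=K\lceil q/\ell\rceil$ and with budget $\lceil q/\ell\rceil$. The rest is cut into \emph{main intervals} of lengths $Kq,2Kq,4Kq,\dots$, each with budget $q$. The last one that fits is extended to the end of the stream. Initially $\mathcal C=\{0\}$. After each interval $I$ we add to $\mathcal C$ both $\wh\mu_I$ and one uniformly chosen observation from $I$. The estimator is
\begin{equation}\label{eq:est}
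\wh\mu=\sum_{I\text{ main}}|I|\,\wh\mu_I\Big/\sum_{I\text{ main}}|I| .
\end{equation}

\section{Main results}

We begin with a theorem that makes no probabilistic assumption on the stream.

\begin{thm}\label{thm:main}
Let $\ell J_0/n\le\eps\le\eps_0$, and let $x_1,\dots,x_n$ be a fixed sequence. Suppose that $G\subset\{1,\dots,n\}$, $\mu\in\RR^d$, $0\le a\le n$ and $1\le b\le n^2$ satisfy the following conditions:
\begin{itemize}
\item[(C1)] at most $\eps n$ indices lie outside $G$;
\item[(C2)] $\op{\sum_{t\in G\cap I}(x_t-\mu)(x_t-\mu)^T}\le a|I|+b$ for every interval $I$.
\end{itemize}
Let $\bar x_G$ be the average of $x_t$ over $G$. Then \eqref{eq:est} is a streaming estimator, and with probability at least $1-\delta$,
\[
\nm{\wh\mu-\bar x_G}\le C\sqrt\eps\,\Bigl(\sqrt a+\ell^9\sqrt{b/n}\Bigr).
\]
\end{thm}

The estimator does not know $a$ or $b$. The parameter $a$ measures variance that is spread evenly over the stream, and it enters without a logarithm. The parameter $b$ measures variance that may be concentrated in time. The theorem rests on Theorem \ref{thm:spec} of Section 4 and on the next two lemmas.

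\begin{lem}\label{lem:block}
In block shrinkage, let $M_j=\sum_kW_{j-1}^{(k)}W_{j-1}^{(k)T}/\fn{W_{j-1}}^2$, which is positive semidefinite with trace one.
\begin{itemize}
\item[(a)] {\bf Accuracy}. If $y$ is such that $(y,W_{j-1})$ is independent of $\Omega_j$, then with probability at least $1-e^{-4\ell}$,
\begin{equation}\label{eq:acc2}
\tfrac14\,y^TM_jy\le N_j(y)^2\le4\,y^TM_jy .
\end{equation}
\item[(b)] {\bf Spectral bound}. If $\op{H_j}\le\Lambda$ and $H_j\succeq-\kappa_jI$ with $\kappa_j\ge0$ for all $j$, then
\[
\Bigl\lVert\sum_{j=1}^JH_j\Bigr\rVert_{op}\le5\ell\Lambda\sqrt J+8\sum_{j=1}^J\bigl(\inn{H_j,M_j}+2\kappa_j\bigr).
\]
\end{itemize}
\end{lem}

\begin{lem}\label{lem:int}
Assume (C2). Let $I$ be an interval with budget $q'$ and length $m\ge J_0\vee14q'$ that contains at most $q'$ indices outside $G$. Suppose that $r=\min_{c\in\mathcal C}\nm{c-\mu}\le2n$, and that the sketches are accurate wherever they are used. Then, for an absolute constant $C_1$,
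\[
\Bigl\lVert m(\wh\mu_I-\mu)-\sum_{t\in G\cap I}(x_t-\mu)\Bigr\rVert_2\le C_1\sqrt{q'(am+J_0b+mr^2)} .
\]
\end{lem}

\subsection{Bounded Covariance}

For an i.i.d.\ sample in its original order, Condition (C2) holds with $a=2$ and $b$ of order $\ell d/\eps$. This gives the following result.

\begin{thm}\label{thm:cov}
Suppose that the covariance matrix of $P$ is at most $I$, that $\eps\le\eps_0$, and that $n\ge C\ell^{19}d/\eps$. Under random or adaptive contamination, the estimator \eqref{eq:est}, run with $3\eps$ in place of $\eps$, satisfies $\nm{\wh\mu-\mu}\le C\sqrt\eps$ with probability at least $1-\delta$.
\end{thm}

\begin{rem}
Even with unlimited memory, the minimax error is of order at least $\sqrt\eps+\sqrt{d/n}$ \citep{DK23}. The error is therefore optimal up to a constant, and the sample size up to logarithmic factors. The result of \citet{DKPP22} needs $\wt O(d^2/\eps)$ observations and covers random contamination only.
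\end{rem}

\subsection{Sub-Gaussian Distributions}

When the covariance is known, we can center the matrices $H_j$ and detect a much smaller excess of variance.

\begin{thm}\label{thm:sg}
Suppose that $P$ has covariance matrix $I$ and that $\E\exp\{(v^T(X-\mu))^2/\kappa_0^2\}\le2$ for $X\sim P$ and all unit vectors $v$. Let $\eps\le\eps_0$, where $\eps_0$ and $C$ may now depend on $\kappa_0$. In each of the following cases there is a one-pass estimator such that, with probability at least $1-\delta$,
\[
\nm{\wh\mu-\mu}\le C\eps\sqrt{\log(1/\eps)} .
\]
\begin{itemize}
\item[(a)] {\bf Random contamination}, with $n\ge C\ell^{19}d/\eps^2$. The estimator is a streaming estimator.
\item[(b)] {\bf Adaptive contamination}, with $n\ge C\ell^{19}d/\eps^4$. The memory and the time per observation are at most $d\ell^C/\eps^4$.
\end{itemize}
\end{thm}

\begin{rem}
Part (a) and Theorem \ref{thm:cov} settle the first question of \citet{DKPP22}, up to logarithmic factors, for both classes of distributions. In part (b) the dependence on $d$ is nearly optimal, but we do not claim this of the dependence on $\eps$.
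\end{rem}

\subsection{Adversarial Ordering}

After an arbitrary permutation, (C2) still holds with $a=0$ and $b$ of order $n$. For the lower bound we allow any randomized one-pass algorithm that keeps a state of $S$ bits between observations. Its updates may be arbitrary measurable functions, and its output is a function of the final state and of its random numbers.

\begin{thm}\label{thm:ord}
Consider reordered contamination of distributions with covariance matrix at most $I$.
\begin{itemize}
\item[(a)] {\bf Upper bound}. If $\eps\le\eps_0$ and $n\ge C\ell^{19}d/\eps$, the estimator of Theorem \ref{thm:cov} satisfies $\nm{\wh\mu-\mu}\le C\ell^9\sqrt\eps$ with probability at least $1-\delta$.
\item[(b)] {\bf Lower bound}. Fix $\eps\in(0,1/2)$ and $\gamma\in(0,1)$. There are $c',C'>0$, depending only on $\eps$ and $\gamma$, such that the following holds whenever $d\ge C'$ and $n\ge C'd$. For every one-pass algorithm with $S\le d^{2-\gamma}$ bits, there are a distribution and an adversary for which, with probability at least $1/2$,
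\[
\nm{\wh\mu-\mu}\ge c'\sqrt{\log d/\log\log d}.
\]
\end{itemize}
\end{thm}

\begin{rem}
This answers the second question of \citet{DKPP22}. Against their strongest adversary, one pass and nearly linear memory give the optimal error up to a polylogarithmic factor. An error independent of $d$ is impossible, however large the sample. By Theorem \ref{thm:cov}, the loss is due to the ordering alone. We do not determine the exact power of the logarithm, nor whether sub-Gaussian tails improve the dependence on $\eps$ under reordering.
\end{rem}

\section{Spectral Shrinkage of Arbitrary Sequences}

The guarantee for spectral shrinkage involves neither a mean nor a sampling model. Since it may be useful for other problems, we state it separately.

\begin{thm}\label{thm:spec}
Let $y_1,\dots,y_m\in\RR^d$ be fixed, with $m\le n$, and let $\wt y_t$ be the result of spectral shrinkage at level $\lambda$. Suppose that in every round each $\Omega_j$ is accurate for all $e_t^TS_j$, which fails with probability at most $n\ell pe^{-4\ell}$. Then the following hold.
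\begin{itemize}
\item[(a)] $\op{\sum_t\wt y_t\wt y_t^T}\le\Gamma\lambda$.
\item[(b)] For every set $G$ with $\op{\sum_{t\in G}y_ty_t^T}\le\lambda$, at most $m-|G|$ indices $t\in G$ have $\wt y_t\ne y_t$.
\end{itemize}
\end{thm}

Both Theorem \ref{thm:spec} and Lemma \ref{lem:block} come from the next lemma. It says that a product of matrices, which need not commute, has a large coefficient whenever the sum of the matrices is large.

\begin{lem}\label{lem:poly}
Let $B_1,\dots,B_J$ be real square matrices with $\sum_j\op{B_j}^2\le1$, and let $S=(I+zB_J)\cdots(I+zB_1)$. Let $u$ be a unit vector and $h\ge1$ an integer such that $|u^TS^{(k)}u|\le2^h$ for all $k$.
\begin{itemize}
\item[(a)] If $B_j+B_j^T\succeq0$ for all $j$, then $\sum_ju^TB_ju\le9h^2$.
\item[(b)] If every $B_j$ is symmetric, then $|\sum_ju^TB_ju|\le5h$.
\end{itemize}
\end{lem}

It matters that the factors may differ. The weights in \eqref{eq:round} can then be changed after each factor, using a sketch that has had no influence on the earlier factors.

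\section{Implementation}

\subsection{Spectral Shrinkage}

The $m\times m$ matrices in \eqref{eq:round} are never formed. For $0\le i\le j\le p$, let $A_{ij}=e_t^TS_i\Omega_j$ be the row belonging to the current observation. The row $A_{0j}$ is Gaussian and is drawn when $y_t$ arrives. For $i=1,\dots,p$ in turn, put $y=w_{i-1,t}y_t$ and compute, for all $j\ge i$,
\[
A_{ij}=A_{i-1,j}+\frac{z}{\ell\Lambda\sqrt p}\,y^T\Bigl(Z_{ij}+\tfrac12\,yA_{i-1,j}\Bigr),\qquad Z_{ij}\leftarrow Z_{ij}+yA_{i-1,j}.
\]
Then $A_{ii}$ determines $w_{it}$. Only the accumulators $Z_{ij}$, which start at zero, are kept between observations. They are $d\times L$ matrix polynomials of degree below $p$, so a round stores $O(dLp^3)$ numbers. All rounds run in the same pass, each handing its output to the next.

\subsection{Block Shrinkage}

All $J$ sketches are drawn at the outset. During block $j$ we hold $W_{j-1}\Omega_i$ for $i\ge j$ and accumulate $\sum_t\wt y_t(\wt y_t^TW_{j-1}\Omega_i)$. This yields $W_j\Omega_i$ at the end of the block and takes $O(dLJ^2)$ numbers. Since $O(\ell^2)$ trials run at a time, \eqref{eq:est} uses $O(d\ell^{31})$ registers and as many operations per observation. We have not optimized the exponents. With these constants the method is of theoretical interest only, and we report no simulations.

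\subsection{Finite Precision}

The same bounds hold in bits if $\nm\mu\le n$ in Theorem \ref{thm:main}. Project the observations onto the ball of radius $3n$, which leaves those in $G$ unchanged. After each observation, round every register down to a multiple of $2^{-\ell^C}$. The proofs use the sketches only through \eqref{eq:acc}, with $S_j$ and $W_j$ defined from the weights actually used. The recursions above are linear in the sketch, and their factors have norm at most $1+p^{-1/2}$ or $1+J_0^{-1/2}$. Values and rounding errors therefore grow by a factor at most $e^{\sqrt{J_0}+C\ell}$. The exact quantities satisfy $\fn{y^TS}\ge\nm y$, because the constant coefficient is the identity. So the margin between $[0.51,1.99]$ and \eqref{eq:acc} absorbs the errors. The remaining registers are centers and running sums, which change by negligible amounts. Hence $d\ell^C$ bits suffice.

\appendix
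\section{Proofs}

The logical order is Lemma \ref{lem:poly}, Theorem \ref{thm:spec}, Lemmas \ref{lem:block} and \ref{lem:int}, and then Theorems \ref{thm:main}--\ref{thm:ord}. In each upper bound the exceptional events have total probability at most $n^2d\ell^C2^{-\ell}$, which is below $\delta$ by the choice of $C_0$.

We use two facts repeatedly. By the Cauchy--Schwarz inequality, any vectors $y_t$ satisfy
\begin{equation}\label{eq:cs}
\Bigl\lVert\sum_{t\in F}y_t\Bigr\rVert_2^2\le|F|\,\Bigl\lVert\sum_{t\in F}y_ty_t^T\Bigr\rVert_{op}.
\end{equation}
Next, let $Z_t$ be independent centered $d_1\times d_2$ matrices with $\op{Z_t}\le R$, such that $\sum\E Z_tZ_t^T$ and $\sum\E Z_t^TZ_t$ have norm at most $\sigma^2$. The matrix Bernstein inequality \citep[Theorem 6.1.1]{Tro15} gives, with probability at least $1-(d_1+d_2)e^{-\ell}$,
\begin{equation}\label{eq:bern}
\Bigl\lVert\sum_tZ_t\Bigr\rVert_{op}\le\sigma\sqrt{2\ell}+R\ell .
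\end{equation}

\begin{proof}[\underline{Proof of Theorem \ref{thm:main}}]
Section 5 bounds the memory and time. Sketches are evaluated at most $n\ell^C$ times, always on a matrix polynomial independent of the sketch. We may therefore assume that all evaluations are accurate. Take $K\ge14\vee4C_1^2$. Since $q\ge\ell J_0$, every interval has length at least $J_0$. The pilot intervals have total length at most $8Kq$, which is at most $n/2$ if $\eps_0$ is small.

Let $r$ be the current distance from $\mu$ to $\mathcal C$. It never increases. Call an interval \emph{clean} if its number of indices outside $G$ is within its budget. All main intervals are clean, and at most $\ell$ pilot intervals are not. So at least $\ell$ of the first $2\ell$ pilot intervals are clean, and each of these adds a member of $G$ to $\mathcal C$ with probability at least $1/2$. Except with probability $2^{-\ell}$, at least one of them does so. Condition (C2) for a single index then gives $r\le\sqrt{a+b}\le2n$.

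From this point Lemma \ref{lem:int} applies to every clean interval $I$. If $I$ has length $m$, its budget is at most $m/K$, and $\nm{\sum_{G\cap I}(x_t-\mu)}\le\sqrt{m(am+b)}$ by \eqref{eq:cs}. Hence
\begin{equation}\label{eq:contr}
\nm{\wh\mu_I-\mu}\le r/2+2\sqrt{a+J_0b/m}.
\end{equation}
At least $\ell$ of the last $2\ell$ pilot intervals are clean. After them, since $b\ge1$,
\[
r\le2^{-\ell}\cdot2n+4\sqrt{a+J_0b/m_0}\le5\sqrt{a+J_0b/m_0}.
\]

Let $m_s$ be the length of the $s$th main interval and $r_s$ the value of $r$ at its start. Then $2^{s-1}Kq\le m_s<3\cdot2^{s-1}Kq$, and there are at most $\ell$ main intervals. Put $\rho_s^2=a+\ell J_0b/(2^{s-1}Kq)$. We have $r_1\le5\rho_1$. If $r_s\le10\rho_s$, then \eqref{eq:contr} gives $r_{s+1}\le7\rho_s\le7\sqrt2\rho_{s+1}\le10\rho_{s+1}$. Thus $m_sr_s^2\le C(am_s+\ell J_0b)$ for all $s$.

Let $n'=\sum_sm_s$. Sum the bound of Lemma \ref{lem:int} over the main intervals, and apply \eqref{eq:cs} to the members of $G$ in the pilot intervals. This gives
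\begin{align*}
\Bigl\lVert n'(\wh\mu-\mu)-|G|(\bar x_G-\mu)\Bigr\rVert_2
&\le C\sum_s\sqrt{q(am_s+\ell J_0b)}+C\sqrt{q(an+b)}\\
&\le C\sqrt q\,\bigl(\sqrt{an}+\ell^9\sqrt b\bigr),
\end{align*}
because $m_s$ grows geometrically and $J_0\le C\ell^{14}$. Finally, $|n'-|G||\le Cq$ and $\nm{\bar x_G-\mu}\le C\sqrt{a+b/n}$. So replacing $|G|$ by $n'$ on the left changes it by at most $C\sqrt{q(an+b)}$. Divide by $n'\ge n/2$.
\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:block}}]
(a) We have $y^TM_jy=\fn{y^TW_{j-1}}^2/\fn{W_{j-1}}^2$. Apply \eqref{eq:acc} to the numerator and the denominator.

(b) Put $\eta=1/(\Lambda\sqrt J)$ and $g_j=\inn{H_j,M_j}+2\kappa_j\ge0$. Write $W=W_{j-1}$, with $W^{(-1)}=0$. The coefficients of $W_j$ are $W^{(k)}+\eta H_jW^{(k-1)}$. Write $H_j=(H_j+\kappa_jI)-\kappa_jI$ and apply the Cauchy--Schwarz inequality to each of the two positive semidefinite forms. This gives
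\[
\sum_k\inn{W^{(k)},H_jW^{(k-1)}}\le\fn W^2\bigl(\inn{H_j+\kappa_jI,M_j}+\kappa_j\bigr)=\fn W^2g_j .
\]
Hence $\fn{W_j}^2\le(1+2\eta g_j+1/J)\fn{W_{j-1}}^2$, and so $\fn{W_J}^2\le d\exp(1+2\eta\sum_jg_j)$. Therefore $\fn{W_J}\le2^h$ for an integer $h$ with $1\le h\le\ell+1.5\,\eta\sum_jg_j$. Lemma \ref{lem:poly}(b), with $B_j=\eta H_j$ and arbitrary $u$, gives $\eta\op{\sum_jH_j}\le5h$.
\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:int}}]
Put $U=am+J_0b+mr^2$. We first exhibit an accepted trial. Let $c\in\mathcal C$ be nearest to $\mu$. The blocks have length at most $2m/J_0$, so (C2) gives
\[
\Bigl\lVert\sum_{t\in G\cap I_j}(x_t-c)(x_t-c)^T\Bigr\rVert_{op}\le4U/J_0\qquad\text{for all }j.
\]
Since $1\le4U/J_0\le2^\ell$, some trial uses this $c$ and a level $\lambda\in[4U/J_0,8U/J_0]$. In that trial, spectral shrinkage alters at most $q'$ members of $G$, by Theorem \ref{thm:spec}(b). By \eqref{eq:acc2} and $\Tr M_j=1$,
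\[
\sum_j\sum_{t\in G\cap I_j}N_j(x_t-c)^2\le4J_0\lambda .
\]
As the squared threshold is $J_0\lambda/q'$, block shrinkage alters at most $4q'$ members of $G$. The indices outside $G$ contribute at most $q'$ to the count in \eqref{eq:accept} and at most $J_0\lambda$ to the sum. So the trial is accepted.

Now let $(c,\lambda)$ denote the selected trial, for which $J_0\lambda\le8U$. Theorem \ref{thm:spec}(a) gives $0\preceq H_j\preceq\Gamma\lambda I$. By \eqref{eq:acc2} and \eqref{eq:accept}, $\sum_j\inn{H_j,M_j}\le20J_0\lambda$. Since $\ell\Gamma=\sqrt{J_0}$, Lemma \ref{lem:block}(b) yields
\[
\Bigl\lVert\sum_{t\in I}\wt y_t\wt y_t^T\Bigr\rVert_{op}\le165J_0\lambda\le CU .
\]
Let $F=\{t\in G\cap I:\wt y_t=x_t-c\}$, so that $|I\setminus F|\le7q'\le m/2$. For $t\in F$ we have $c-\mu=(x_t-\mu)-\wt y_t$. Summing over $F$ and using \eqref{eq:cs} gives $m\nm{c-\mu}^2\le CU$. Hence the vectors $v_t=c+\wt y_t-\mu$ satisfy $\op{\sum_Iv_tv_t^T}\le CU$. The quantity to be bounded equals
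\[
\sum_{t\in I\setminus F}v_t-\sum_{t\in(G\cap I)\setminus F}(x_t-\mu).
\]
By \eqref{eq:cs}, each sum has norm at most $C\sqrt{q'U}$.
\end{proof}

\begin{proof}[\underline{Proof of Theorems \ref{thm:cov} and \ref{thm:ord}(a)}]
Under random contamination, couple each $x_t$ with $X_t\sim P$ so that they differ with probability at most $\eps$. By Chernoff's bound we may assume, in all three models, that at most $2\eps n$ of the $X_t$ are replaced.

Let $G_0=\{t:\nm{X_t-\mu}^2\le2d/\eps\}$ and $Z_t=(X_t-\mu)1_{\{t\in G_0\}}$. Each index lies outside $G_0$ with probability at most $\eps/2$. So at most $\eps n$ indices do, except with probability $e^{-\eps n/6}$, and $\nm{\E Z_t}\le\sqrt\eps$ by the Cauchy--Schwarz inequality. Apply \eqref{eq:bern} to $Z_tZ_t^T-\E Z_tZ_t^T$ on every interval $I$, with $R=2d/\eps$ and $\sigma^2=R|I|$. Apply it also to the vectors $Z_t-\E Z_t$, with $\sigma^2=nd$. Outside the exceptional events,
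\[
\Bigl\lVert\sum_{t\in I}Z_tZ_t^T\Bigr\rVert_{op}\le2|I|+4\ell d/\eps\quad\text{for all }I,\qquad
\Bigl\lVert\frac1n\sum_{t=1}^nZ_t\Bigr\rVert_2\le C\sqrt\eps .
\]
Let $G$ consist of the members of $G_0$ that are not replaced. It satisfies (C1) with $3\eps$. By \eqref{eq:cs}, $\nm{\sum_{G_0\setminus G}Z_t}\le Cn\sqrt\eps$, and so $\nm{\bar x_G-\mu}\le C\sqrt\eps$.

Without reordering, (C2) holds with $a=2$ and $b=4\ell d/\eps\le n/\ell^{18}$. With reordering, it holds with $a=0$ and $b=3n$. Condition on the stream and apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:sg}}]
Put $\beta=\eps\log(1/\eps)$. In both cases we apply Theorem \ref{thm:cov} to the first half of the stream and obtain $c$ with $\nm{c-\mu}\le C\sqrt\eps\le1$. The second half is centered at $c$.

(a) Condition on $c$. Let $Y$ be a centered observation, and couple it with $Y^\circ=X-c$, $X\sim P$, so that $\Pr(Y\ne Y^\circ)\le\eps$. Then $I\preceq\E Y^\circ Y^{\circ T}\preceq(1+C\eps)I$. By convexity, every $M\succeq0$ with trace one satisfies
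\begin{equation}\label{eq:tail}
\E\exp(Y^{\circ T}MY^\circ/C)\le2 .
\end{equation}
Consequently $\E(v^TY^\circ)^21_F\le C\beta$ for every unit vector $v$ and every event $F$ of probability at most $3\eps$. In particular,
\begin{equation}\label{eq:low}
\Pr(V\ne Y^\circ)\le3\eps\quad\text{implies}\quad\E VV^T\succeq(1-C\beta)I .
\end{equation}

Choose $R^2=Cd\log(1/\eps)$ so that $\Pr(\nm{Y^\circ}>R)\le\eps$. Put $\theta=10^{-3}$ and $\lambda_i=2^iC_2\beta$, where $C_2$ is large. For $i=\ell,\dots,0$ we construct a randomized shrinkage rule $Y\mapsto V$ such that
\begin{equation}\label{eq:inv}
\nm V\le R,\qquad\op{\E VV^T-I}\le\lambda_i,\qquad\Pr(V\ne Y^\circ)\le(2+2^{-i})\eps .
\end{equation}
Here and below, expectations and probabilities refer to a fresh observation, with the rule held fixed. For $i=\ell$, shrink $Y$ in $\nm\cdot$ at threshold $R$.

Suppose that \eqref{eq:inv} holds for some $i\ge1$, and write $\lambda=\lambda_i$. Take $J=(40\ell)^2$ fresh blocks of length $m=\lceil C\ell R^2/\eps^2\rceil$. Apply the current rule to them, followed by block shrinkage with parameters $(J,2m\lambda,\tau,m)$, where $\tau^2=\theta\lambda/\eps$. Let $V_j$ be $V$ shrunk in $N_j$ at threshold $\tau$, and let $A_j=\E V_jV_j^T$. Let $\pi_j$ be the probability that \eqref{eq:acc2} fails at a fresh $Y$. By Lemma \ref{lem:block}(a) and Markov's inequality, $\pi_j\le e^{-3\ell}$ except with probability $e^{-\ell}$. Since $\tau^2=\theta C_22^i\log(1/\eps)$, inequality \eqref{eq:tail} gives
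\[
\Pr(V_j\ne Y^\circ)\le\Pr(V\ne Y^\circ)+\pi_j+\Pr(Y^{\circ T}M_jY^\circ>\tau^2/4)\le(2+2^{-i+1})\eps .
\]
By \eqref{eq:low} and \eqref{eq:inv}, $(1-\theta\lambda)I\preceq A_j\preceq(1+\lambda)I$. If $Y=Y^\circ$, then $V_j$ is a multiple of $Y^\circ$ by a factor in $[0,1]$. Otherwise $V_j^TM_jV_j\le4\tau^2$, unless \eqref{eq:acc2} fails. Hence
\[
\inn{A_j,M_j}\le1+C\eps+4\eps\tau^2+R^2\pi_j\le1+6\theta\lambda .
\]
Given the past and $\Omega_j$, block $j$ yields independent copies of $V_j$. So \eqref{eq:bern}, with $\sigma^2=mR^2(1+\lambda)$, gives $\op{H_j/m-(A_j-I)}\le\theta\lambda$. Thus Lemma \ref{lem:block}(b) applies with $\kappa_j=2\theta m\lambda$, and $\inn{H_j,M_j}\le7\theta m\lambda$. It follows that
\[
\Bigl\lVert\frac1J\sum_jA_j-I\Bigr\rVert_{op}\le\frac{10\ell\lambda}{\sqrt J}+88\theta\lambda+\theta\lambda\le\frac\lambda2 .
\]
The new rule returns $V_j$ for a uniformly random $j$, drawn anew for each observation. It satisfies \eqref{eq:inv} with $i-1$. The rules are stored through the sketches $W_{j-1}\Omega_j$, which take $O(d\ell LJ^2)$ numbers in all.

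Let $V$ be the final rule and $F=\{V\ne Y^\circ\}$. For every unit vector $v$,
\[
\E(v^TV)^21_F=\E(v^TV)^2-\E(v^TY^\circ)^2+\E(v^TY^\circ)^21_F\le C\beta .
\]
Hence $|v^T\E(V-Y^\circ)|\le C\sqrt{\eps\beta}$ by the Cauchy--Schwarz inequality. We return $c$ plus the average of $m$ fresh copies of $V$. This average is within $\eps$ of $\E V$ by \eqref{eq:bern}, and $c+\E Y^\circ=\mu$. At most $C\ell^5d/\eps^2\le n/2$ observations have been used.

(b) Take $J=\lceil\ell\Gamma/\eps\rceil^2$ blocks of length $m=\lfloor n/(2J)\rfloor\ge C(d+\ell)/\eps^2$ from the second half. Let $v$ range over a $1/4$-net of the unit sphere with at most $9^d$ points, and write $\xi_t=v^T(X_t-\mu)$. Bernstein's inequality for sub-exponential variables \citep[Proposition 5.16]{Ver10} bounds by $2e^{-m\eps^2/C}$ the probability that a block average of $\xi_t$, of $\xi_t^2$ or of $(\xi_t^2-C\log(1/\eps))_+$ deviates from its mean by more than $\eps$. The last mean is at most $\eps$. Take a union bound over the blocks and the net, and pass from the net to the sphere at the cost of a factor two. Each block average of $X_t$ is then within $2\eps$ of $\mu$. Since $\nm{c-\mu}\le C\sqrt\eps$, the vectors $y_t^\circ=X_t-c$ satisfy, for all $j$ and all $F\subset I_j$,
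\begin{equation}\label{eq:stab}
\Bigl\lVert\sum_{t\in I_j}y_t^\circ y_t^{\circ T}-mI\Bigr\rVert_{op}\le C\eps m,\qquad
\Bigl\lVert\sum_{t\in F}y_t^\circ y_t^{\circ T}\Bigr\rVert_{op}\le C_3\bigl(|F|\log(1/\eps)+\eps m\bigr).
\end{equation}

Apply spectral shrinkage at level $2m$ to the vectors $x_t-c$ in each block. Then apply block shrinkage with parameters $(J,2\Gamma m,\tau,m)$, where $\tau^2=8C_3\log(1/\eps)$. Return $c$ plus the average of the results $\wt y_t$. Section 5 gives the stated memory and time.

Let $q_j$ be the number of replaced observations in block $j$. By Theorem \ref{thm:spec}, $\op{H_j}\le2\Gamma m$, and the first step alters at most $q_j$ of the other observations. Those altered by the second step have $y_t^{\circ T}M_jy_t^\circ>2C_3\log(1/\eps)$, by \eqref{eq:acc2}. By \eqref{eq:stab} there are at most $\eps m$ of them. So $F_j=\{t\in I_j:\wt y_t\ne y_t^\circ\}$ has at most $2q_j+\eps m$ elements. Using \eqref{eq:stab} again,
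\[
H_j\succeq-C(q_j+\eps m)\log(1/\eps)\,I,\qquad\inn{H_j,M_j}\le C\eps m+4\tau^2q_j .
\]
Lemma \ref{lem:block}(b) gives $\op{\sum_jH_j}\le10\ell\Gamma m\sqrt J+C\beta n\le C\beta n$. Let $F=\bigcup_jF_j$, so that $|F|\le3\eps n$. Together with \eqref{eq:stab}, the last bound shows that $\sum_F\wt y_t\wt y_t^T$ and $\sum_Fy_t^\circ y_t^{\circ T}$ both have norm at most $C\beta n$. By \eqref{eq:cs}, $\nm{\sum_t(\wt y_t-y_t^\circ)}\le Cn\sqrt{\eps\beta}$. Divide by $mJ\ge n/4$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:ord}(b)}]
In this proof constants may depend on $\eps$ and $\gamma$, and $o(1)$ refers to $d\to\infty$. By rescaling, it is enough to use distributions with covariance matrix at most $CI$. Put
\[
k=\Bigl\lfloor\frac{\gamma\log d}{6\log\log d}\Bigr\rfloor,\qquad m=\lfloor d/k\rfloor,\qquad\rho=1-k^{-2}.
\]

{\bf Construction.} Let $\zeta\sim N(0,1)$, and choose $t_0$ with $\Pr(\zeta>t_0)=\eps/3$. Put $\alpha=\E(\zeta-t_0)_+$, $\psi(x)=(x-t_0)_+-\alpha$ and $s^2=\E\psi(\zeta)^2$. For $g\in\RR^m$ let $u(g)=\psi(g)/\nm{\psi(g)}$, where $\psi$ acts on each coordinate. If $g$ is standard Gaussian, Chebyshev's inequality gives $\nm{\psi(g)}^2\ge ms^2/2$ except with probability $C/m$. The function $\psi$ is centered and $1$-Lipschitz, and $\nm{x/\nm x-y/\nm y}\le2\nm{x-y}/\nm x$. Hence any coupling of two standard Gaussian vectors $g,g'$ satisfies
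\begin{equation}\label{eq:u}
\E u(g)u(g)^T\preceq\frac CmI,\qquad\E\nm{u(g)-u(g')}^2\le\frac Cm\bigl(1+\E\nm{g-g'}^2\bigr).
\end{equation}

Let $\xi_1\sim N(0,I_d)$ and $\xi_{j+1}=\rho\xi_j+\sqrt{1-\rho^2}\,\eta_j$. Here $\eta_j\in\RR^d$, $g_j\in\RR^m$ and $Z_j\in\RR^{m\times d}$ are standard Gaussian, independent of each other and of $\xi_1$. For $j=1,\dots,k$ put $u_j=u(g_j)$ and
\[
X_j=(I-u_ju_j^T)Z_j+u_j\xi_j^T .
\]
Then $X_j^Tu_j=\xi_j$. Given $g_j$, the matrix $X_j$ is standard Gaussian, so it is independent of $g_j$. The \emph{canonical stream} lists the rows of $X_1,\dots,X_k$ in order. Each row is repeated $\lfloor n/(km)\rfloor$ or $\lceil n/(km)\rceil$ times, in a fixed pattern of total length $n$.

{\bf The stream is admissible.} Call row $i$ of $X_j$ \emph{regular} if $g_{ji}\le t_0$. Such a row is the corresponding row of $(I-u_ju_j^T)Z_j$ plus the vector $-\alpha\xi_j/\nm{\psi(g_j)}$. With probability $1-o(1)$, all of the following hold:
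\begin{itemize}
\item at most $\eps km/2$ rows are not regular;
\item the matrix formed by stacking the $Z_j$ has operator norm at most $3\sqrt d$;
\item $\nm{\xi_k}\le2\sqrt d$, and $\nm{\xi_j-\xi_k}\le2\sqrt{d/k}$ for all $j$;
\item $|\nm{\psi(g_j)}^2/(ms^2)-1|\le m^{-1/4}$ for all $j$.
\end{itemize}
The second item uses the bound $\Pr(\op Z>2\sqrt d+t)\le e^{-t^2/2}$ for a standard Gaussian matrix with $d$ columns and at most $d$ rows \citep[Section 5.3]{Ver10}. The third holds because the coordinates of $\xi_j-\xi_k$ have variance at most $2/k$. The other two follow from Chebyshev's inequality.

On this event, each vector $-\alpha\xi_j/\nm{\psi(g_j)}$ is within $C$ of $\mu_0=-\alpha\xi_k/(s\sqrt m)$. So the uniform distribution $P$ on the regular rows has covariance matrix at most $CI$, and its mean is within $C$ of $\mu_0$. In a sample of size $n$ from $P$, each regular row has expected count at least $n/(km)$, and the absolute deviations of the counts have expected sum at most $\sqrt{nd}$. With probability at least $0.9$, the sample can therefore be turned into the canonical stream by a permutation and at most $\eps n/2+d+10\sqrt{nd}\le\eps n$ replacements. The adversary does this whenever it can.

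{\bf The state carries little information.} Fix the random numbers of the algorithm and run it on the canonical stream. Let $\mathsf M_j$ be its state after the rows of $X_j$, and let $\mathcal I$ denote mutual information. We apply the inequality $W_2^2(Q,N(0,I))\le2\,\mathrm{KL}(Q\,\|\,N(0,I))$ of \citet{Tal96} to conditional laws. It shows that, for a standard Gaussian $U$ and any $V$, we can generate from $(U,V)$ and fresh randomness a standard Gaussian $U'$ independent of $V$ such that
\begin{equation}\label{eq:T2}
\E\nm{U-U'}^2\le2\,\mathcal I(U;V).
\end{equation}

Let $h_j=\mathcal I(\xi_j;\mathsf M_{j-1})$, so that $h_1=0$. Since $g_j$ is independent of $X_j$, and $(g_j,X_j)$ is independent of $\mathsf M_{j-1}$ given $\xi_j$,
\[
\mathcal I(g_j;X_j,\mathsf M_{j-1})=\mathcal I(g_j;\mathsf M_{j-1}\mid X_j)\le\mathcal I(g_j,X_j;\mathsf M_{j-1})\le h_j .
\]
Also $\mathcal I(X_j;\mathsf M_j)\le S$. Apply \eqref{eq:T2} twice, with independent fresh randomness. We obtain a standard Gaussian vector $g'$, independent of $(X_j,\mathsf M_{j-1})$, with $\E\nm{g_j-g'}^2\le2h_j$. We also obtain a standard Gaussian matrix $X'$, independent of $\mathsf M_j$, with $\E\fn{X_j-X'}^2\le2S$. As $\mathsf M_j$ is a function of $(X_j,\mathsf M_{j-1})$, the vector $g'$ is independent of $(X_j,X',\mathsf M_j)$. Hence $\xi_j'=X'^Tu(g')$ is standard Gaussian and independent of $\mathsf M_j$. Now
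\[
\xi_j-\xi_j'=X_j^T\bigl(u(g_j)-u(g')\bigr)+(X_j-X')^Tu(g').
\]
Put $\omega_j=\E\nm{\xi_j-\xi_j'}^2$. Since $\E(\op{X_j}^2-9d)_+\le C$, the two bounds in \eqref{eq:u} give
\[
\omega_j\le\frac{Cd}m(1+h_j)+\frac{CS}m .
\]
Given $\mathsf M_j$, the vector $\rho\xi_j'$ plus an independent $N(0,(1-\rho^2)I)$ vector is standard Gaussian. The same operation applied to $\xi_j$ gives the conditional law of $\xi_{j+1}$. By joint convexity of the Kullback--Leibler divergence,
\[
h_{j+1}\le\frac{\rho^2\omega_j}{2(1-\rho^2)}\le k^2\omega_j .
\]
With $\omega_0=0$, we conclude that $\omega_j\le Ck^3(\omega_{j-1}+d^{1-\gamma})$. Therefore
\[
\omega_k\le(Ck^3)^kd^{1-\gamma}\le d^{1-\gamma/2+o(1)}=o(d).
\]

{\bf Conclusion.} The vector $f=-s\sqrt m\,\wh\mu/\alpha$ is a function of $\mathsf M_k$, so it is independent of $\xi_k'$. Among balls of a given radius, the centered one has the largest Gaussian measure. Thus $\nm{\xi_k'-f}\ge\sqrt d/2$ with probability $1-o(1)$. By Markov's inequality, $\nm{\xi_k-\xi_k'}\le\sqrt d/4$ with probability $1-o(1)$. On both events $\nm{\wh\mu-\mu_0}\ge\alpha\sqrt k/(4s)$.

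These bounds are uniform in the random numbers of the algorithm. By averaging, there is an admissible realization of the construction on whose canonical stream the error is at least $\alpha\sqrt k/(4s)-C$ with probability at least $0.9$. The adversary produces that stream with probability at least $0.9$, which proves the claim.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{thm:spec}}]
We first recall that $\op{\tri(A)}\le\ell\op A$ for every $m\times m$ matrix $A$ \citep{KP70}. To see this, group the pairs $s<t$ by the length of the smallest dyadic interval containing both. Each of the $\lceil\log_2m\rceil$ groups consists of submatrices of $A$ on disjoint rows and disjoint columns, so it has norm at most $\op A$. The diagonal also has norm at most $\op A$.

Consider one round whose input satisfies $\op{Y^TY}\le\Lambda$, and put $\tau=2^{\ell/2}$. Then $\op T\le\ell\Lambda$, so $\sum_j\op{B_j}^2\le1$. Also $B_j+B_j^T\succeq0$. By \eqref{eq:round} and \eqref{eq:acc},
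\begin{equation}\label{eq:row}
w_{jt}\fn{e_t^TS_j}\le\sqrt2\,\tau\qquad\text{for all }t\text{ and }0\le j\le p.
\end{equation}

(a) We show that the round halves the bound $\Lambda$. Suppose instead that $\Lambda'=\nm{D_pYv}^2>\Lambda/2$ for some unit vector $v$, and let $u=D_pYv/\sqrt{\Lambda'}$. By \eqref{eq:row}, for every $k$,
\[
|u^TS_p^{(k)}u|\le\sum_t|u_t|\,\fn{e_t^TS_p}\le\frac{\sqrt2\,\tau}{\sqrt{\Lambda'}}\sum_t|y_t^Tv|\le2\tau\sqrt n\le2^\ell .
\]
Lemma \ref{lem:poly}(a) therefore gives $\sum_ju^TB_ju\le9\ell^2$. On the other hand, $w_{j-1,t}\ge w_{pt}$, so
\[
\nm{Y^TD_{j-1}u}\ge v^TY^TD_{j-1}u=\frac1{\sqrt{\Lambda'}}\sum_tw_{j-1,t}w_{pt}(y_t^Tv)^2\ge\sqrt{\Lambda'} .
\]
Consequently
\[
\sum_{j=1}^pu^TB_ju=\sum_{j=1}^p\frac{\nm{Y^TD_{j-1}u}^2}{2\ell\Lambda\sqrt p}>\frac{\sqrt p}{4\ell}=9\ell^2,
\]
a contradiction. After the initial Euclidean shrinkage, the second moment matrix has norm at most $n\lambda\le2^\ell\Gamma\lambda$. Induction over the $\ell$ rounds proves (a).

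(b) Let $q=m-|G|$. The initial Euclidean shrinkage alters no member of $G$, and the bound $\op{\sum_Gy_ty_t^T}\le\lambda$ persists under shrinkage. Consider the round with $\Lambda=2^i\Gamma\lambda$, and let $\Pi$ be the coordinate projection onto $G$. Since $\Pi T=\tri(\Pi YY^T)$, we have $\op{\Pi T}\le\ell\sqrt{\lambda\Lambda}$. Put
\[
\rho_t=\max_{j\le p}\fn{e_t^TS_j},\qquad R^2=\sum_{t\in G}\rho_t^2,\qquad\theta^2=\frac{p\lambda}\Lambda=\frac{2^{-i}}{32}.
\]
By \eqref{eq:round}, $\rho_t\le1+\sum_j\fn{e_t^TB_jS_{j-1}}$. Applying \eqref{eq:row} to the $q$ rows outside $G$ gives $\fn{D_jS_j}\le R+\tau\sqrt{2q}$ for all $j$. By Minkowski's inequality,
\[
R\le\sqrt n+\sum_{j=1}^p\fn{\Pi B_jS_{j-1}}\le\sqrt n+\sum_{j=1}^p\frac{\op{\Pi T}\,\fn{D_{j-1}S_{j-1}}}{\ell\Lambda\sqrt p}\le\sqrt n+\theta\bigl(R+\tau\sqrt{2q}\bigr).
\]
As $\theta\le1/2$, it follows that $R^2\le8n+16\theta^2q\tau^2$. By \eqref{eq:acc}, the round alters $y_t$ only if $\rho_t^2>\tau^2/2$. So it alters at most
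\[
2R^2/\tau^2\le16n2^{-\ell}+2^{-i}q
\]
members of $G$. The sum over $i=1,\dots,\ell$ is less than $q+1$, and the number altered is an integer.
\end{proof}

\begin{proof}[\underline{Proof of Lemma \ref{lem:poly}}]
We use two classical inequalities for a real polynomial $f$ of degree at most $h$ with $|f|\le1$ on $[-1,1]$ \citep[Section 5.1]{BE95}. Markov's inequality states that $|f'|\le h^2$ on $[-1,1]$, and Bernstein's that $|f'(0)|\le h$.

Let $\phi(z)=u^TS(z)u$, and let $\phi_h$ consist of its terms of degree at most $h$. Then $\phi_h'(0)=\sum_ju^TB_ju$. For complex $|z|\le1/2$,
\[
|\phi(z)-\phi_h(z)|\le2^h\sum_{k>h}2^{-k}=1 .
\]

(a) For real $z\in[-1/2,0]$ and any unit vector $x$,
\[
\nm{(I+zB_j)x}^2=1+z\,x^T(B_j+B_j^T)x+z^2\nm{B_jx}^2\le1+\op{B_j}^2/4 .
\]
Hence $|\phi|\le e^{1/8}$ and $|\phi_h|\le9/4$ on this interval, which has length $1/2$. Markov's inequality gives $|\phi_h'(0)|\le4h^2\cdot9/4=9h^2$.

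(b) For symmetric $B_j$ and real $|\theta|\le1/2$, we have $\op{I+\mathrm i\theta B_j}^2\le1+\op{B_j}^2/4$. So again $|\phi_h(\mathrm i\theta)|\le9/4$. The imaginary part of $\phi_h(\mathrm i\theta)$ is a real polynomial in $\theta$ whose derivative at zero is $\phi_h'(0)$. Bernstein's inequality gives $|\phi_h'(0)|\le2h\cdot9/4\le5h$.
\end{proof}

\end{document}
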